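\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}[1]{(\ref{#1})}
\eqnobysec

\begin{document}

\title[Para-Krawtchouk polynomials from one Darboux step]{Para-Krawtchouk
polynomials and their spin chain from a single Darboux step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An elementary proof is given of the theorem of Vinet and Zhedanov on the
para-Krawtchouk polynomials and the associated spin chain with perfect state
transfer. Exchanging the two bidiagonal factors of the Jacobi matrix produces,
up to a shift, the matrix of the same family with one site fewer. The
bi-lattice spectrum follows by induction, for even and odd lengths at once.
\end{abstract}

\section{Introduction}

The exact solution of a model can often be traced to one simple mechanism. This
note exhibits such a mechanism for the para-Krawtchouk polynomials and their
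spin chain. When the lowest level of the chain is removed, a shorter chain of
the same family remains. Checking this takes a few lines, and it leads to a
short proof of the main theorem of Vinet and Zhedanov \cite{VZ}.

An $XX$ chain has perfect state transfer (PST) if an excitation placed at one
end is found with certainty at the other end at some later time. This happens
when the Jacobi matrix of the chain is mirror-symmetric and its spectral gaps
are odd multiples of a common unit \cite{Kay}, \cite{VZ_PST}. Equal gaps give
the Krawtchouk chain \cite{Albanese}. The theorem of \cite{VZ} concerns gaps
that alternate between $\gamma$ and $2-\gamma$. It provides the couplings of the
chain, the values of $\gamma$ for which PST occurs, and the weights and
difference equation of the corresponding orthogonal polynomials (OPs). The same
chain was later found to exhibit fractional revival \cite{GVZ}.

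The existing derivations place these OPs inside a larger theory. In \cite{VZ}
the couplings are written down for an even number of sites. Their spectrum is
confirmed through the ${}_4F_3$ expression of the complementary Bannai-Ito
polynomials and the Pfaff-Saalsch\"utz sum, and a Christoffel transform supplies
the other parity. The family has also been obtained as a limit of the para-Racah
polynomials \cite{LVZ} and as a singular truncation of the continuous Hahn
polynomials \cite{BGVZ}, and it has recently been decomposed into two Hahn
families \cite{Para}. Another route uses the functional equation of classical
OPs and the general formulas for their recurrence coefficients \cite{CFM},
\cite{CG25}. Its latest version \cite{CG26} assembles the recurrence from those
of the two sub-lattices, with a separate computation at the centre of the chain.
Several of these works have wider aims than the theorem considered here.

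The proof below obtains the couplings with no other family of polynomials, no
limit and no summation formula. Its tool is the factorization method \cite{IH},
which was developed for Jacobi matrices in \cite{SVZ93}, \cite{SVZ94} and, as
discrete shape invariance, in \cite{OS}. The closest earlier ideas are in
\cite{VZ} itself. The factors that we use appear there (and, for both parities,
in \cite{BGVZ}), together with a remark, not worked out, that the family arises
from a Darboux chain of period 4. It is also known that removing an end level
preserves mirror symmetry \cite{VZ_PST}. Our contribution is to write the factors
in terms of one function that does not depend on the length of the chain. The
removal of the lowest level then becomes an immediate identity, which proves the
theorem by induction. We have not found this argument in the literature.

The outline is the following. Section 2 recalls, with proofs, the standard facts
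needed about mirror-symmetric matrices. The theorem is stated in Section 3.
Section 4 contains the induction, which yields the couplings and the PST
condition. The weights and the difference equation are derived in Section 5,
where the proof ends. Section 6 recovers the links with the complementary
Bannai-Ito polynomials and the Hahn algebra.

\section{Mirror-symmetric Jacobi matrices and perfect state transfer}

On the states $e_0,\dots,e_N$ with a single spin up, an $XX$ chain with fields
$B_n$ and couplings $J_n>0$ acts as the Jacobi matrix
\be
J e_n=J_{n+1}e_{n+1}+B_n e_n+J_n e_{n-1},\qquad J_0=J_{N+1}=0 .
\ee
Put $U_n=J_n^2$ and $h_n=U_1\cdots U_n$, and define monic polynomials by
$P_{-1}=0$, $P_0=1$ and
\be
xP_n(x)=P_{n+1}(x)+B_nP_n(x)+U_nP_{n-1}(x),\qquad 0\le n\le N . \label{rec}
\ee
Then $P_{N+1}(x)=\det(x-J)$. An eigenvector of $J$ is determined by its first
component, so the eigenvalues $x_0<\dots<x_N$ are simple. The real unit
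eigenvectors $v_s$ have components $v_s(n)=v_s(0)P_n(x_s)/\sqrt{h_n}$. They form
an orthogonal matrix, whence
\be
\sum_{s=0}^N w_sP_n(x_s)P_m(x_s)=h_n\delta_{nm},\qquad w_s=v_s(0)^2>0 ,
\label{ort}
\ee
for $0\le n,m\le N$. In particular $\sum_s w_s=1$.

Suppose now that $J$ is mirror-symmetric, that is, $B_{N-n}=B_n$ and
$U_{N+1-n}=U_n$. We then have (see \cite{Kay}, \cite{VZ_PST})
\be
v_s(N)=(-1)^{N-s}v_s(0),\qquad w_s=\frac{J_1\cdots J_N}{|P_{N+1}'(x_s)|}.
\label{mirror}
\ee
Indeed, the corner entry of $(x-J)^{-1}$, computed from the spectral
decomposition and from Cramer's rule, is
\[
\sum_{s=0}^N\frac{v_s(0)v_s(N)}{x-x_s}=\frac{J_1\cdots J_N}{P_{N+1}(x)} .
\]
Hence $v_s(0)v_s(N)=J_1\cdots J_N/P'_{N+1}(x_s)$, which has the sign
$(-1)^{N-s}$. The reflection $e_n\mapsto e_{N-n}$ commutes with $J$ and the
spectrum is simple, so $v_s(N)=\pm v_s(0)$. This proves \re{mirror}.

Two consequences will be used. First, a mirror-symmetric Jacobi matrix is
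determined by its spectrum. The spectrum fixes $P_{N+1}$ and the normalized
weights, these fix $P_0,\dots,P_N$ by orthogonalization, and \re{rec} then fixes
$B_n$ and $U_n$.

Second, PST at time $T>0$ means that $e^{iTJ}e_0=e^{i\phi}e_N$ for some real
$\phi$. In the basis $v_s$ this reads $e^{iTx_s}=e^{i\phi}(-1)^{N-s}$ for all
$s$. A mirror-symmetric chain therefore has PST at time $T$ if and only if
\be
T(x_{s+1}-x_s)/\pi\ \mbox{ is an odd integer for } 0\le s<N. \label{gaps}
\ee

\section{The para-Krawtchouk chain on a finite bi-lattice}

Fix $N\ge1$ and $0<\gamma<2$. The bi-lattice consists of the first $N+1$ points
$x_0,\dots,x_N$ of the sequence
\be
x_{2k}=2k,\qquad x_{2k+1}=2k+\gamma . \label{grid}
\ee
The para-Krawtchouk polynomials $P_0,\dots,P_N$ are by definition the monic OPs
on these points for the weights $w_s$ proportional to
$\prod_{t\ne s}|x_s-x_t|^{-1}$, with $\sum_s w_s=1$. The theorem to be proved
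has four parts.

\medskip
(i) {\it There is exactly one mirror-symmetric Jacobi matrix with spectrum
\re{grid}, and its polynomials are the para-Krawtchouk polynomials. Its entries
are, for odd $N$,
\be
\fl B_n=\frac{N-1+\gamma}{2},\qquad
U_n=\frac{n(N+1-n)\left((N+1-2n)^2-\gamma^2\right)}{4(N-2n)(N-2n+2)},
\label{odd}
\ee
and, for even $N$,}
\begin{eqnarray}
B_n&=&\frac{N-1+\gamma}{2}+\frac{(\gamma-1)(N+1)}{2\left((N-2n)^2-1\right)},
\nonumber\\
U_n&=&\frac{n(N+1-n)\left((N+1-2n)^2-(\gamma-1)^2\right)}{4(N+1-2n)^2}.
\label{even}
\end{eqnarray}

(ii) {\it For $N\ge2$ this chain has PST if and only if $\gamma=M_1/M_2$, where
$M_1,M_2$ are coprime positive integers and $M_1$ is odd. The transfer times are
then the odd multiples of $\pi M_2$.}

\medskip
(iii) {\it Each sub-lattice carries total weight $1/2$. With
$p=\lfloor N/2\rfloor$, $q=\lfloor (N-1)/2\rfloor$ and
$(b)_k=b(b+1)\cdots(b+k-1)$, the weights are}
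\begin{eqnarray}
w_{2k}&=&\frac{(1-\gamma/2)_p}{2\,(q+1)_p}\;
\frac{(-p)_k(-q-\gamma/2)_k}{k!\,(1-\gamma/2)_k},\qquad 0\le k\le p,
\nonumber\\
w_{2k+1}&=&\frac{(1+\gamma/2)_q}{2\,(p+1)_q}\;
\frac{(-q)_k(-p+\gamma/2)_k}{k!\,(1+\gamma/2)_k},\qquad 0\le k\le q.
\label{weights}
\end{eqnarray}

(iv) {\it For $0\le n\le N$ one has the polynomial identity $YP_n=2n(n-N)P_n$,
where}
\begin{eqnarray}
Yf(x)=E(x)\left[f(x+2)-f(x)\right]+F(x)\left[f(x-2)-f(x)\right], \label{Y}\\
E(x)=\frac{(x-x_{N-1})(x-x_N)}{2},\qquad F(x)=\frac{x(x-\gamma)}{2}. \nonumber
\end{eqnarray}

For $N=2j+1$ we have $p=q=j$ and $2(j+1)_j=2^N(1/2)_j$, and these are the
formulas of Section 3 of \cite{VZ}. For even $N$, the weights are proportional
to $x_{N+1}-x_s$ times those of the bi-lattice with one more point. The
polynomials are thus the Christoffel transforms of Section 6 of \cite{VZ}, whose
$N$ is our $N+1$. (The factor 4 in the denominator of $U_n$ in \re{even} is
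missing from the arXiv text of that section, as the Krawtchouk case $\gamma=1$
shows.)

\section{Factorization and the bi-lattice spectrum}

For an integer $m$, let $m^*$ be whichever of $m$ and $m-1$ is odd, and put
\be
r(m)=r_\gamma(m)=\frac12\left(1+\frac{\gamma-1}{m^*}\right). \label{r}
\ee
This is positive, since $|\gamma-1|<1\le|m^*|$. It satisfies
\be
r_{2-\gamma}(m)=r(1-m),\qquad m\,r(m)+(2-m)\,r(2-m)=\gamma . \label{two}
\ee
The first identity holds because $(1-m)^*=-m^*$. The second says that
$m/m^*+(2-m)/(2-m)^*=2$. This sum is $1+1$ for odd $m$, and
$m/(m-1)+(m-2)/(m-1)$ for even $m$.

For $N\ge0$ and $0\le n\le N$ define
\be
a_n=(N-n)\,r(N-2n),\qquad c_n=n\,r(2n-N), \label{ac}
\ee
and let $J(N,\gamma)$ be the Jacobi matrix with
\be
B_n=a_n+c_n,\qquad U_n=a_{n-1}c_n . \label{BU}
\ee
It is mirror-symmetric, because $c_n=a_{N-n}$. Since $a_N=c_0=0$, for $N\ge1$ it
factorizes as $J(N,\gamma)=D^{\rm T}D$, where $D$ is the $N\times(N+1)$ matrix
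whose only nonzero entries are
\[
D_{n,n}=\sqrt{a_n},\qquad D_{n,n+1}=\sqrt{c_{n+1}},\qquad 0\le n<N .
\]
The theorem rests on the identity obtained by exchanging the factors:
\be
D^{\rm T}D=J(N,\gamma),\qquad DD^{\rm T}=\gamma+J(N-1,2-\gamma). \label{key}
\ee

To verify it, note that $DD^{\rm T}$ is tridiagonal, with $a_n+c_{n+1}$ in
position $(n,n)$ and $\sqrt{a_nc_n}$ in position $(n-1,n)$. By the first identity
in \re{two}, the coefficients \re{ac} of $J(N-1,2-\gamma)$ are
\[
a_n'=(N-1-n)\,r(2n+2-N),\qquad c_n'=n\,r(N-2n).
\]
The off-diagonal entries agree, since $a'_{n-1}c'_n$ and $a_nc_n$ are products
of the same four factors. On the diagonal, with $m=N-2n$,
\[
(a_n-c_n')+(c_{n+1}-a_n')=m\,r(m)+(2-m)\,r(2-m)=\gamma .
\]
This proves \re{key}.

The matrix $D^{\rm T}D$ has the eigenvalues of $DD^{\rm T}$ and one additional
eigenvalue $0$. Therefore
\be
{\rm spec}\,J(N,\gamma)=\{0\}\cup
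\left(\gamma+{\rm spec}\,J(N-1,2-\gamma)\right). \label{step}
\ee
The bi-lattice obeys the same recursion, because
\[
\{0,\gamma,2,2+\gamma,\dots\}=\{0\}\cup
\left(\gamma+\{0,2-\gamma,2,\dots\}\right).
\]
Now $J(0,\gamma)$ is the $1\times1$ zero matrix, and $2-\gamma$ lies in $(0,2)$
along with $\gamma$. By induction on $N$, the spectrum of $J(N,\gamma)$ is
\re{grid}.

By Section 2, $J(N,\gamma)$ is the only mirror-symmetric Jacobi matrix with this
spectrum. By \re{ort} and \re{mirror}, its polynomials are the para-Krawtchouk
polynomials. It remains to write out \re{ac}. With $m=N-2n$, it reads
\begin{eqnarray*}
a_n=\frac{(N-n)(m-1+\gamma)}{2m},\qquad
c_n=\frac{n(m+1-\gamma)}{2m}\qquad (N\mbox{ odd}),\\
a_n=\frac{(N-n)(m-2+\gamma)}{2(m-1)},\qquad
c_n=\frac{n(m+2-\gamma)}{2(m+1)}\qquad (N\mbox{ even}).
\end{eqnarray*}
Substitution in \re{BU} gives \re{odd} and \re{even}, and (i) is proved.

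For $N\ge2$ both gaps $\gamma$ and $2-\gamma$ occur. By \re{gaps}, PST takes
place at $T=\pi\tau$ exactly when $\tau\gamma$ and $2\tau-\tau\gamma$ are odd
integers, that is, when $\tau$ is an integer and $\tau\gamma$ is odd. This forces
$\gamma$ to be rational. If $\gamma=M_1/M_2$ in lowest terms, the condition holds
precisely when $M_1$ is odd and $\tau$ is an odd multiple of $M_2$. This
proves (ii).

\section{The weights and the difference equation}

Both follow from a Pearson relation by the usual argument for classical discrete
OPs \cite{NSU}, which is applied to this family in \cite{CG26}. Since
$x_{s+2}=x_s+2$, the polynomials $P_{N+1}(x)$ and $P_{N+1}(x+2)$ share the zeros
$x_0,\dots,x_{N-2}$. Their remaining factors are $2E(x)$ and $2F(x+2)$, so that
\[
E(x)P_{N+1}(x+2)=F(x+2)P_{N+1}(x).
\]
Differentiate at $x=x_s$, where $s\le N-2$. The numbers $P'_{N+1}(x_s)$ and
$P'_{N+1}(x_{s+2})$ have the same sign, and \re{mirror} gives
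\be
w_sE(x_s)=w_{s+2}F(x_{s+2}),\qquad 0\le s\le N-2 . \label{pearson}
\ee

The zeros of $E$ are $2p$ and $2q+\gamma$, so \re{pearson} reads
\[
\fl \frac{w_{2k+2}}{w_{2k}}=\frac{(k-p)(k-q-\gamma/2)}{(k+1)(k+1-\gamma/2)},
\qquad
\frac{w_{2k+3}}{w_{2k+1}}=\frac{(k-q)(k-p+\gamma/2)}{(k+1)(k+1+\gamma/2)} .
\]
This gives \re{weights} up to the constants $w_0$ and $w_1$. By \re{mirror},
$\sum_s(-1)^{N-s}w_s=\sum_sv_s(0)v_s(N)=0$, so each sub-lattice has total weight
$1/2$. The Chu-Vandermonde sum \cite{KLS}
\[
\sum_{k=0}^{l}\frac{(-l)_k(b)_k}{k!\,(c)_k}=\frac{(c-b)_l}{(c)_l},
\qquad l=0,1,2,\dots,\quad c>0,
\]
then fixes the two constants as stated. This proves (iii).

For polynomials $f,g$ put $\langle f,g\rangle=\sum_sw_sf(x_s)g(x_s)$. The
function $E$ vanishes at $x_{N-1},x_N$ and $F$ vanishes at $x_0,x_1$. Hence, by
\re{pearson},
\[
\fl \langle f,Yg\rangle=-\sum_{s=0}^{N-2}w_sE(x_s)
\left[f(x_{s+2})-f(x_s)\right]\left[g(x_{s+2})-g(x_s)\right]
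=\langle Yf,g\rangle .
\]
Moreover $E+F=x^2+\cdots$ and $E-F=-(N-1)x+\cdots$, where the dots stand for
terms of lower degree. The binomial theorem gives
\[
\fl Yx^n=2n(E-F)x^{n-1}+2n(n-1)(E+F)x^{n-2}+\cdots=2n(n-N)x^n+\cdots .
\]
Thus $Y$ does not raise degrees, and $YP_n-2n(n-N)P_n$ has degree less than $n$.
This polynomial is orthogonal to every $f$ of degree less than $n$, because
$\langle f,P_n\rangle=0$ and $\langle f,YP_n\rangle=\langle Yf,P_n\rangle=0$. In
particular it is orthogonal to itself. It therefore vanishes at all $N+1$ points
$x_s$, and so identically. This proves (iv) and completes the proof of the
theorem.

\section{Complementary Bannai-Ito polynomials and the Hahn algebra}

Two further identifications are made in \cite{VZ}. They played no role above,
and both follow from the theorem by the same substitutions as in that paper.

When their parameters $r_2$ and $\rho_2$ vanish, the monic complementary
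Bannai-Ito polynomials \cite{TVZ} are defined by $xW_n=W_{n+1}+u_nW_{n-1}$,
where, with $g=\rho_1-r_1$,
\begin{eqnarray*}
u_{2k}&=&-\frac{k(k+g+1/2)(k+\rho_1+1/2)(k-r_1)}{(2k+g)(2k+g+1)},\\
u_{2k+1}&=&-\frac{(k+1/2)(k+g+1)(k+\rho_1+1)(k-r_1+1/2)}{(2k+g+1)(2k+g+2)}.
\end{eqnarray*}
Let $N$ be odd and take $r_1=(N+1+\gamma)/4$, $\rho_1=(\gamma-N-3)/4$. Both
expressions become $u_n=U_n/4$, with $U_n$ as in \re{odd}. Hence
$P_n(x)=2^nW_n(x/2-\mu/4)$, where $\mu=N-1+\gamma$.

For either parity of $N$, let $X$ be multiplication by $x$, $Z=[X,Y]$ and
$\nu=x_{N-1}x_N$, so that $E+F=x^2-\mu x+\nu/2$. Then
$Zf(x)=2F(x)f(x-2)-2E(x)f(x+2)$, and
\begin{eqnarray*}
{[Z,X]}&=&-4X^2-4Y+4\mu X-2\nu ,\\
{[Y,Z]}&=&-4\{X,Y\}+4\mu Y+4(1-N^2)X+2(N+1)\nu .
\end{eqnarray*}
The first relation is immediate. For the second, the shift terms cancel in
$[Y,Z]+4\{X,Y\}-4\mu Y$. What remains is multiplication by
\[
4E(x)F(x+2)-4F(x)E(x-2)-(8x-4\mu)(E(x)+F(x)),
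\]
which expands to $4(1-N^2)x+2(N+1)\nu$. These are the relations of the Hahn
algebra \cite{GLZ}. By (iv) and \re{rec}, $Y$ is diagonal and $X$ is tridiagonal
in the basis $P_0,\dots,P_N$ of functions on the bi-lattice.

\section{Conclusions}

The couplings of the para-Krawtchouk chain have been derived from the single
identity \re{key}. Each Darboux step removes one level and exchanges $\gamma$
with $2-\gamma$, which explains why the gaps alternate. The step also changes the
parity of $N$, so that the two parities, usually treated one after the other,
are established together. The transfer condition, the weights and the difference
equation then follow from the spectrum and the mirror symmetry alone.

Removing the lowest point of a quadratic or $q$-quadratic bi-lattice also leaves
a bi-lattice of the same type. It would be interesting to know whether the
para-Racah chains and their $q$-analogs admit an equally short treatment.

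\end{document}
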